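\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={140mm,215mm},centering]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\vu}{v^{\mathrm{u}}}
\newcommand{\vl}{v^{\mathrm{l}}}
\newcommand{\wt}{\widetilde}
\newcommand{\CloseDef}{\hfill$\lozenge$}

\begin{document}

\title{Doubled saddles and the mixed invariant of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

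\begin{abstract}
We prove that the Lipshitz--Sarkar mixed invariant vanishes on every closed surface in $S^4$ for which it is defined, with any number of components. This answers a question of theirs. The proof uses a Khovanov complex which is doubled at each crossing, and in which every saddle acts by a formula resembling the one that Rushworth assigns to a M\"obius band. We also extend the mixed invariant to surfaces of crosscap number one and two, and compute the extension for all closed surfaces: it can be non-zero, but it detects neither knotting nor linking. Finally, we show that a non-orientable surface in the $4$-ball cannot define a non-zero class in the lowest three homological degrees of the Khovanov homology of its boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}\label{Subsec:results}
The cobordism maps of Khovanov homology do not detect the knotting of closed orientable surfaces in $S^4$. This is due to Rasmussen \cite{Ra1} and Tanaka \cite{Ta} for connected surfaces, and to Gujral and Levine \cite{GL} in general. Lipshitz and Sarkar \cite{LS} introduced a secondary invariant of non-orientable surfaces, the \emph{mixed invariant}, modelled on the construction by which Heegaard Floer homology detects exotic closed $4$-manifolds. They showed that it distinguishes exotic surfaces with boundary and that it vanishes on closed connected surfaces, and they asked whether it can distinguish closed surfaces with several components. This paper shows that it cannot.

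Throughout, $\R$ is one of the following rings, in which $R$ denotes any commutative ring:
\begin{itemize}
\item $R[H]$, with $T=0$ (the Bar-Natan theory);
\item $R[T]$, with $H=0$ and $2$ invertible in $R$ (the Lee theory);
\item $\Z[H,T]$, from which the other two are obtained by base change.
\end{itemize}
Put
\[
P(X)=X^2-HX-T,\qquad \A=\R[X]/(P),\qquad \omega=2X-H,\qquad \delta=\omega^2=H^2+4T .
\]
The Frobenius algebra $\A$ has $\epsilon(1)=0$, $\epsilon(X)=1$ and $\Delta(1)=X\otimes1+1\otimes X-H$, and a handle acts by $\omega$. For a link diagram $D$ let $C(D)$ be the resulting Khovanov complex, $C^\infty(D)=\delta^{-1}C(D)$, and $C^+(D)=C^\infty(D)/C(D)$. We write $\HH$, $\HH^\infty$ and $\HH^+$ for their homologies.

A smooth cobordism $F$ from $L_0$ to $L_1$ induces a chain map, whose homological degree we denote by $n(F)$. In the conventions of \cite{LS} we have $n(F)=-e(F)/2$, where $e$ is the normal Euler number. The \emph{crosscap number} of $F$ is the sum of those of its non-orientable components. When it is at least $3$, the mixed invariant is a map
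\[
\Phi_F\colon \HH(L_0)\longrightarrow\HH^+(L_1)
\]
of homological degree $n(F)-1$, defined up to sign. If $L_0$ is empty we identify it with $\Phi_F(1)$.

\begin{theorem*}[Corollary \ref{Cor:closed} of Section \ref{Subsec:closed}]
The Lipshitz--Sarkar mixed invariant of every closed surface in $S^4$ of crosscap number at least $3$ is zero. The same is true of surfaces bounded by an unlink.
\end{theorem*}

The definition of $\Phi_F$ requires $F$ to be cut into two non-orientable pieces. It therefore says nothing about projective planes, and one might hope for a non-trivial invariant there. We remove the need for a cut.

\begin{theorem*}[Theorem \ref{Thm:extension} of Section \ref{Subsec:nocut}]
The mixed invariant extends to an isotopy invariant of all non-orientable cobordisms in $\mathbb{R}^3\times[0,1]$.
\end{theorem*}

The extension assigns a non-zero value to a M\"obius band, namely the inverse of a handle. We compute it for every closed surface.

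\begin{theorem*}[Theorem \ref{Thm:evaluation} of Section \ref{Subsec:closed}]
Let $F$ be a closed non-orientable surface. If $F$ consists of a projective plane of normal Euler number $-2$ together with $j\geq0$ tori, knotted and linked in any way, then $\Phi_F=\pm2^{j+1}/\delta\in\delta^{-1}\R/\R$. In all other cases $\Phi_F=0$.
\end{theorem*}

The vanishing results are special cases of the following, which applies to any boundary.

\begin{theorem*}[Theorem \ref{Thm:gap} of Section \ref{Subsec:gap}]
Let $F$ be a non-orientable cobordism from the empty link to $L$, and suppose that $C(L)$ is homotopy equivalent to a complex which is zero in degrees less than $m$.
\begin{enumerate}[(i)]
\item If $n(F)\leq m+2$ then the class of $F$ in $\HH(L)$ is zero.
\item If $n(F)\leq m+3$ and $F$ has crosscap number at least $2$ then $\Phi_F=0$.
\end{enumerate}
\end{theorem*}

If $R$ is a field, $m$ may be taken to be the least homological degree of the Khovanov homology of $L$ over $R$. The bound in (i) is sharp.

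\subsection{Doubling and the M\"obius band}
In the cube of smoothings of a virtual link, a saddle may take one circle to one circle. Such a saddle is a punctured M\"obius band. It has odd quantum degree, so it cannot act non-trivially on $\A$. Rushworth \cite{Ru} proposed to add a second copy of $\A$, shifted in quantum degree by one, and to let the saddle act on the upper and lower generators by
\begin{equation}\label{Eq:rushworth}
\eta(\vu)=\vl,\qquad \eta(\vl)=2X\vu .
\end{equation}
Thus $\eta$ is a square root of the handle operator.

The complex we use is doubled at each crossing separately, and \emph{every} saddle acts by a formula resembling \eqref{Eq:rushworth}. The two smoothings of a crossing and the virtual crossing then play symmetric roles, and the cone of $\eta$ between any two of them is the third. The result is a filtered complex with two faces. Its leading terms recover Khovanov homology, while its total homology is that of the diagram with all crossings made virtual, and so depends only on the number of components. The mixed invariant of a closed surface can be read from either.

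The locally doubled complex is a matrix factorisation, and in that guise it is known. The unoriented saddle maps come from work of Khovanov and Rozansky \cite{KR}. The integral complex and its spectral sequence, a relative of Rasmussen's $E(-1)$ spectral sequence \cite{Ra2}, are due to Ballinger \cite{Ba}, who used them to bound the non-orientable slice genus; see also \cite{KWZ}. We include proofs of the properties we need. Nahm \cite{Na} has used basepoint actions over $\mathbb{F}_2$ to enhance the Khovanov TQFT so that it survives connected sum with a standard projective plane, and Lemma \ref{Lem:mobius} below is close to his local calculation. To our knowledge the four theorems above are new.

\subsection{Plan of the paper}
Section \ref{Sec:doubled} constructs the locally doubled complex and computes its homology. In Section \ref{Sec:mixed} we use alternately coloured smoothings to define the mixed invariant without a cut, and lift it to the doubled complex. Section \ref{Sec:applications} contains the vanishing and evaluation theorems.

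Our reference for Khovanov homology and its cobordism maps is \cite{BN}. A map which anticommutes with differentials is turned into a chain map by composing it with the parity involution, and $[d,k]$ means $dk+kd$. The \emph{dot} at a point of a diagram is multiplication by $X$ on the circle through that point.

\section{The locally doubled complex}\label{Sec:doubled}

\subsection{Definition}
Let $G$ be a connected $4$-valent plane graph with $N$ vertices and a distinguished edge $e_0$. Colour its regions in chequerboard fashion, with the unbounded region white, and orient each edge as the boundary of a black region. At each vertex name the incident edges $a,b,c,d$ in cyclic order, so that $a,c$ are outgoing and $b,d$ are incoming.

\begin{definition}
Let $S_0$ be the quotient of the polynomial ring $\R[X_e]$, with one variable for each edge, by the relations $X_a-X_b+X_c-X_d=0$, one for each vertex. Let $S=S_0/(P(X_{e_0}))$. At each vertex put
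\begin{equation}\label{Eq:pqr}
\begin{aligned}
p&=X_a-X_b=X_d-X_c,\\
q&=X_a-X_d=X_b-X_c,\\
r&=X_a+X_c-H=X_b+X_d-H .
\end{aligned}
\end{equation}
We associate $p$ and $q$ to the smoothings $ab|cd$ and $ad|bc$, and $r$ to the \emph{virtual} pairing $ac|bd$.\CloseDef
\end{definition}

As $G$ is connected, $S_0$ is a polynomial ring over $\R$ in $N+1$ variables, and $S$ is free over $\R$. Note that
\begin{equation}\label{Eq:sum}
p+q+r=2X_a-H .
\end{equation}
If $W$ is an antiderivative of $P$ with rational coefficients, then
\[
pqr=W(X_a)-W(X_b)+W(X_c)-W(X_d).
\]
Hence the sum of $pqr$ over all vertices is zero. This holds first over $\Z[H,T]$, where $S_0$ is torsion free, and then in general by base change.

\begin{definition}[Doubled vertex]
Let $(\ell,\ell',\ell'')$ be any ordering of $(p,q,r)$. Let $K_\ell=S\vu\oplus S\vl$, with $\vu$ odd and $\vl$ even, and define
\[
\partial\vu=\ell\,\vl,\qquad \partial\vl=\ell'\ell''\,\vu .
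\]
The \emph{saddle} $\eta\colon K_\ell\to K_{\ell'}$ is the odd map
\begin{equation}\label{Eq:eta}
\eta(\vu)=\vl,\qquad \eta(\vl)=-\ell''\,\vu .
\end{equation}
Its \emph{cone} is $K_\ell\oplus K_{\ell'}$ with the operator $\partial+\eta$.\CloseDef
\end{definition}

For the saddle between the two smoothings, with $H=0$ and $X_a=X_c=X$, formula \eqref{Eq:eta} is \eqref{Eq:rushworth} up to a sign.

\begin{lemma}\label{Lem:local}
We have $\partial^2=pqr$ and $\partial\eta+\eta\partial=0$. The composite of $\eta$ with the reverse saddle is $-\ell''$. Multiplication by $\ell$ is null-homotopic on $K_\ell$. The cone of $\eta$ is homotopy equivalent over $S$ to $K_{\ell''}$ with its parity reversed.
\end{lemma}

\begin{proof}
The identities are immediate, and the null-homotopy is $\vl\mapsto\vu$, $\vu\mapsto0$. Mark the generators of $K_{\ell'}$ with a hat, and put $w=\ell'\vu-\hat v^{\mathrm u}$. In the cone, $\vu$ and its image $\ell\vl+\hat v^{\mathrm l}$ span a contractible summand. A complement is spanned by $\vl$ and $w$, and on it $\vl\mapsto\ell''w$ and $w\mapsto\ell\ell'\vl$.
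\end{proof}

\subsection{The homology of a state}
A \emph{state} $\sigma$ is a choice of one of the three pairings at each vertex $t$; let $\ell_t$ be the associated linear form. A state joins the edges of $G$ into immersed circles. The graded tensor product $K_\sigma=\bigotimes_t K_{\ell_t}$ over $S$ has $\partial^2=0$, and we denote its homology by $\HH_\sigma$.

The orientation of the edges reverses exactly when a circle runs through a virtual pairing, so each circle does this an even number of times. By \eqref{Eq:pqr}, setting all $\ell_t$ equal to zero therefore leaves one free variable $X_i$ for each circle, and every edge of that circle carries $X_i$ or $H-X_i$. Note that $P(H-X)=P(X)$.

\begin{proposition}\label{Prop:state}
If $\sigma$ has $k$ circles then $\HH_\sigma$ is supported in parity $k-1$, and as an $S$-module
\[
\HH_\sigma\cong S/\bigl(\ell_t,\ P(X_e)\bigr)_{t,e}\cong\A^{\otimes k}.
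\]
It has a generator defined over $\Z[H,T]$.
\end{proposition}

\begin{proof}
Identify $K_\sigma$ with $S\otimes\Lambda^*\Z^N$, where the basis vector $\xi_t$ of $\Z^N$ corresponds to $\vu$ at $t$. Then $\partial$ is the sum of contraction with $\xi_t\mapsto\ell_t$ and exterior multiplication by $g=\sum_t\ell_t'\ell_t''\xi_t$.

Consider $\xi_t\mapsto\ell_t$ as a map from $\Z^N$ to the lattice spanned by $H$ and the $X_e$ modulo the vertex relations, which has rank $N+2$. Its cokernel is free of rank $k+1$. So its image is a direct summand, and its kernel has rank $k-1$.

At each vertex give the sign $+1$ to the arc of $\sigma$ through $a$, and $-1$ to the other arc. Let $\mu_i=\sum\pm\xi_t$, summed over the arcs of the $i$-th circle. Orient this circle, and put $Y_e=X_e$ or $H-X_e$ according as its orientation agrees with that of $e$ or not. By \eqref{Eq:pqr} the increment of $Y$ along an arc of sign $\pm1$ is $\pm\ell_t$, so $\mu_i$ lies in the kernel. The $\mu_i$ are the rows of the incidence matrix of a connected graph, whose nodes are the circles and whose edges are the vertices of $G$. Hence they sum to zero, and any $k-1$ of them are a basis of a direct summand of $\Z^N$. This summand must be the kernel.

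Number the circles so that $X_1=X_{e_0}$, and extend $\mu_2,\dots,\mu_k$ to a basis of $\Z^N$ by vectors $\zeta_j$. Their images $y_j$, together with $X_1,\dots,X_k$, are polynomial generators of $S_0$. The multiples of $y_j$ and $\zeta_j$ form a contractible subcomplex. Dividing by these subcomplexes one at a time gives an $S$-linear quasi-isomorphism onto
\[
\A[X_2,\dots,X_k]\otimes\Lambda^*(\mu_2,\dots,\mu_k),
\]
whose differential is multiplication by the image of $g$.

Modulo $\ell_t$, the product $\ell'_t\ell''_t$ is $P(X_a)-P(X_c)$ for a smoothing and $P(X_a)-P(X_b)$ for a virtual pairing. Thus the image of $g$ is $\sum_iP(X_i)\mu_i$, and $P(X_1)=0$. We have obtained the Koszul complex of the regular sequence $P(X_2),\dots,P(X_k)$. Its homology is $\A^{\otimes k}$, generated by $\mu_2\wedge\dots\wedge\mu_k$.
\end{proof}

Over $\Z[H,T]$ the ring $\A^{\otimes k}$ is reduced and graded, with degree zero part $\Z$, so its only units are $\pm1$. The generator of Proposition \ref{Prop:state} is therefore unique up to sign. We denote it by $1$. Statements about it may be proved over $\Z[H,T]$ and then transported by base change.

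Of three states which differ at a single vertex, two have the same number of circles and the third has one more.

\begin{proposition}\label{Prop:maps}
Let $\sigma,\sigma',\sigma''$ differ at one vertex, where they have forms $\ell,\ell',\ell''$. The $S$-linear map $\eta_*\colon\HH_\sigma\to\HH_{\sigma'}$ satisfies
\[
\eta_*(1)=\begin{cases}
0&\text{if one circle is sent to one circle,}\\
\pm1&\text{if two circles merge,}\\
\pm\ell''&\text{if a circle splits.}
\end{cases}
\]
In the last two cases, orient the circles compatibly with the saddle and use the variables $Y$ as above. Then $\eta_*$ is, up to sign, the multiplication or the comultiplication of $\A$.
\end{proposition}

\begin{proof}
In the first case $\eta$ is an odd map between homologies of the same parity. In the second, $\sigma'$ and $\sigma''$ have the same number of circles. By Lemma \ref{Lem:local} the homology of the cone then has parity opposite to that of $\HH_{\sigma'}$. The long exact sequence shows that $\eta_*$ is onto, so $\eta_*(1)=\pm1$. The third case follows from the second, because the merge followed by the split is $-\ell''$.

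In the state with two circles at the vertex, \eqref{Eq:pqr} shows that the other two forms are $\pm(Y_i-Y_j)$ and $\pm(Y_i+Y_j-H)$. The first belongs to the oriented merge, and the second is $\pm\Delta(1)$. The last statement now follows from $S$-linearity.
\end{proof}

Although the one-circle saddle vanishes on homology, it is not null-homotopic over $S$. We measure this in Lemma \ref{Lem:mobius}.

\subsection{The spectral sequence}
A link diagram $D$ is \emph{carried by} $G$ if it is obtained by making some vertices of $G$ into crossings and smoothing the others. Every non-empty diagram is carried by a connected graph. Let $\sigma(D)$ be the state which has the virtual pairing at each crossing of $D$, and agrees with $D$ elsewhere. Its circles are the components of the link. Let $J(D)\subset S$ be the ideal generated by its forms $\ell_t$.

\begin{definition}[Locally doubled complex]
Let $M(D)$ be the tensor product over $S$ of one factor for each vertex. At a smoothed vertex the factor is $K_\ell$. At a crossing it is the cone of $\eta$ from the $0$-smoothing to the $1$-smoothing. Write the differential as $d=\partial+d_1$, where $d_1$ is the sum of the saddles.

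Grade $M(D)$ by the number of $1$-smoothings, shifted as in $C(D)$, and let $\FF^i$ be the subcomplex of degrees at least $i$. Put $M^\infty=\delta^{-1}M$ and $M^+=M^\infty/M$.\CloseDef
\end{definition}

Suppose that $D'$ is obtained from $D$ by changing the smoothing at some of the smoothed vertices. We call this a \emph{band cobordism} $B\colon D\to D'$, and also write $B$ for its map $C(D)\to C(D')$. The saddles at these vertices define an $S$-linear chain map $\wt B\colon M(D)\to M(D')$ which preserves the number of $1$-smoothings.

\begin{proposition}\label{Prop:ss}
\leavevmode
\begin{enumerate}[(i)]
\item The $E_1$ page of $M(D)$ is $C(D)$, with $X_e$ acting as the dot on $e$ and $\wt B$ inducing $\pm B$. The $E_1$ page of $M^+(D)$ is $C^+(D)$.
\item In both spectral sequences the differential on $E_j$ is zero for even $j\geq2$.
\item $H_*(M(D))\cong\HH_{\sigma(D)}$ as an $S$-module; in particular it is free over $\R$. A single band induces $\pm\eta_*$.
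\item Multiplication by any element of $J(D)$ has an $S$-linear null-homotopy on $M(D)$ whose components have degrees $-1$ and $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Propositions \ref{Prop:state} and \ref{Prop:maps}, the homology of $\partial$ is the Khovanov cube with some signs on its edges. Over $\Z[H,T]$ the composite around each face is non-zero, so these signs differ from the usual ones by a cocycle on the cube. They can therefore be corrected by changing the signs of the generators. Applying this to the larger cube which has a direction for each band gives the statement about $\wt B$. Each $\HH_\sigma$ is free over $\R$, which gives the statement about $M^+$.

Along each edge of the cube of a classical diagram the number of circles changes by one. So on $E_1$ the parity equals the homological degree plus a constant. As $d$ is odd, (ii) follows. For (iii), apply Lemma \ref{Lem:local} at every crossing. For (iv), the form at a smoothed vertex has the null-homotopy of Lemma \ref{Lem:local}. At a crossing, minus the reverse saddle is a null-homotopy of $r$, of degree $-1$.
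\end{proof}

A cycle in $\FF^i$ has a \emph{leading class} in $E_2^i$, represented by its component of degree $i$.

\begin{corollary}\label{Cor:leading}
Let $z\in\FF^i$ be a boundary in $M(D)$ or in $M^+(D)$. If the corresponding $E_2$ page is zero in all degrees $\leq i-3$, then the leading class of $z$ is zero.
\end{corollary}

\begin{proof}
The class is zero in $E_\infty$. The differential on $E_2$ vanishes, and any later differential into degree $i$ starts in a degree $\leq i-3$.
\end{proof}

If $D$ represents an unlink then $E_2$ lies in a single degree. Taking leading classes then gives $S$-linear isomorphisms
\begin{equation}\label{Eq:unlink}
H_*(M(D))\cong\HH(D),\qquad H_*(M^+(D))\cong\HH^+(D).
\end{equation}

\section{The mixed invariant}\label{Sec:mixed}

\subsection{Alternately coloured smoothings}
We recall the description of Lee homology due to Bar-Natan and Morrison \cite{BNM}. Adjoin to $\R$ a root $\alpha$ of $P$; this extension is faithfully flat. The dots on $C^\infty(D)$ are then simultaneously diagonalisable, with eigenvalues $\alpha$ and $H-\alpha$, which we regard as two colours. At a crossing, $r^2$ acts by $\delta$ if the opposite edges $a$ and $c$ have the same colour, and by $0$ otherwise. So
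\[
\pi=\prod_{\text{crossings}}\bigl(1-r^2/\delta\bigr)
\]
is an idempotent chain map, defined without adjoining $\alpha$.

The image of $\pi$ has zero differential, and is spanned by the alternately coloured smoothings. There is one such generator $\sg_o$ for each orientation $o$ of $D$. Its colour at a point records whether $o$ agrees there with the chequerboard orientation.

The reverse saddle at a crossing is a null-homotopy of $\pm r$ which commutes with all dots (compare \cite{HN}). We may therefore choose a map $s$, commuting with all dots, such that
\[
[d,s]=1-\pi,\qquad s\pi=\pi s=0 .
\]
In particular, $\HH^\infty(D)$ is identified with the image of $\pi$.

\begin{lemma}\label{Lem:orient}
Consider a movie from $D$ to $D'$ which is constant outside a union $E$ of disjoint discs in the plane, and suppose that the part of the surface lying over $E$ is a union of discs. Let $g\colon C^\infty(D)\to C^\infty(D')$ be a linear map which commutes with the dots at all points outside the interior of $E$. Then the coefficient of $\sg_{o'}$ in $\pi g(\sg_o)$ is zero unless $o$ and $o'$ extend to an orientation of the surface.
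\end{lemma}

\begin{proof}
If the coefficient is non-zero then, comparing eigenvalues, $o$ and $o'$ agree outside the interior of $E$. They therefore orient the product part of the surface, and coherently orient the boundary of each remaining disc.
\end{proof}

\subsection{Removing the cut}\label{Subsec:nocut}
Lipshitz and Sarkar define their invariant as follows. Cut $F$ into two non-orientable cobordisms, with chain maps $f'$ and $f''$. Both vanish on $\HH^\infty$. Given a cycle $y\in C(L_0)$, choose a chain $z$ in $C^\infty$ with $dz=f'(y)$, and let $\Phi_F[y]$ be the class of $f''(z)$ in $\HH^+(L_1)$. They prove that if the crosscap number is at least $3$ then the result is independent of the cut, and is an isotopy invariant up to sign \cite{LS}.

Now take any movie, with frames $D_0,\dots,D_j$ and elementary maps $f_1,\dots,f_j$. Put
\begin{align*}
f&=f_j\cdots f_1,\\
\bar f&=\pi_jf_j\pi_{j-1}\cdots f_1\pi_0,\\
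k_f&=\sum_{i=0}^j f_j\cdots f_{i+1}\,s_i\,f_i\pi_{i-1}\cdots f_1\pi_0 .
\end{align*}
The sum telescopes, giving the first of the following identities. The second, for the concatenation of two movies, uses $s\pi=0$:
\begin{equation}\label{Eq:k}
[d,k_f]=f-\bar f,\qquad k_{gf}=g\,k_f+k_g\,\bar f .
\end{equation}
Lemma \ref{Lem:orient} applies to each $f_i$, so the matrix entries of $\bar f$ are sums over orientations of $F$. If $F$ is non-orientable then $\bar f=0$, and $k_f$ is a null-homotopy of $f$ on $C^\infty$. Since $f$ is defined over $\R$, the map $k_f$ sends cycles of $C(D_0)$ to cycles of $C^+(D_j)$, and boundaries to boundaries.

\begin{definition}\label{Def:mixed}
For a non-orientable cobordism $F$, let $\Phi_F\colon\HH(L_0)\to\HH^+(L_1)$ be the map induced by $k_f$.\CloseDef
\end{definition}

\begin{lemma}\label{Lem:cut}
A cobordism of crosscap number at least $2$ is isotopic to one which some level cuts into two non-orientable pieces.
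\end{lemma}

\begin{proof}
This is the argument of \cite{LS}. Choose a one-sided simple closed curve $\gamma\subset F$ with non-orientable complement. In general position, the vertical cylinder from $\gamma$ down to the initial level is embedded, misses $L_0$, and meets $F\smallsetminus\gamma$ in finitely many points. Push a neighbourhood of the cylinder down to near the initial level. Below a suitable level the surface then consists of a collar of $L_0$, a M\"obius band, and some discs.
\end{proof}

\begin{theorem}\label{Thm:extension}
Up to sign, $\Phi_F$ depends only on the isotopy class of $F\subset\mathbb{R}^3\times[0,1]$ relative to its boundary. If the crosscap number is at least $3$, it is the invariant of Lipshitz and Sarkar.
\end{theorem}

\begin{proof}
Movies of isotopic surfaces are related by the Carter--Saito movie moves and by reordering distant events \cite{CS}. Each such move changes a segment of the movie which satisfies the hypothesis of Lemma \ref{Lem:orient}. Let $g$ and $g'$ be the maps of the two versions of the segment. By \cite[Theorem 4]{BN} they are homotopic up to sign as maps of the tangles in $E$. (That theorem applies because the surface over $E$ is orientable.) After adjusting a sign, we thus have $g-g'=[d,\lambda]$, where $\lambda$ is defined over $\R$ and commutes with the dots outside the interior of $E$.

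We have $\bar g=\bar g'$, since both are the induced map on $\HH^\infty$. Hence $\nu=k_g-k_{g'}-\lambda$ anticommutes with $d$, and it commutes with the same dots as $\lambda$. Let $a$ and $b$ be the maps of the parts of the movie before and after the segment. By \eqref{Eq:k},
\[
k_{bga}-k_{bg'a}-b\lambda a=b\,(d\lambda k_a-\lambda k_ad)+b\,\nu\,\bar a .
\]
The first term on the right sends cycles to boundaries. The second induces $\bar b\,\nu\,\bar a$ on $\HH^\infty$. By Lemma \ref{Lem:orient} this is a sum over orientations of $F$, so it is zero. Finally, $b\lambda a$ is defined over $\R$, so it is zero as a map to $C^+$. This proves invariance. The same argument, with $E$ empty and $\lambda=0$, shows independence of the maps $s_i$.

If a frame cuts $F$ into non-orientable pieces with maps $f'$ and $f''$, then $k_f=f''k_{f'}$ by \eqref{Eq:k}. We may take $z=k_{f'}(y)$ in the definition of Lipshitz and Sarkar, so the two definitions agree. By Lemma \ref{Lem:cut} such a frame can always be found.
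\end{proof}

\subsection{Lifting to the doubled complex}\label{Subsec:lift}
From now on $F$ is a non-orientable cobordism from the empty link to $L$. Move its minima down and its maxima up, and bring its saddles to one level, as in \cite{KSS}. After shrinking the bands we obtain a movie in three stages:
\begin{enumerate}[(a)]
\item births and Reidemeister moves, ending at a diagram $D_0$ of an unlink;
\item a band cobordism $B\colon D_0\to D_1$, with both diagrams carried by one connected graph $G$;
\item Reidemeister moves and deaths, where $D_1$ represents the split union of $L$ and an unlink.
\end{enumerate}
If the crosscap number is at least $2$, start from the position given by Lemma \ref{Lem:cut}. Moving extrema across the cut only adds discs to, or removes discs from, the two pieces. In this case we may therefore assume that
\begin{equation}\label{Eq:split}
B=B''B',\qquad\text{with $B'$ and $B''$ both non-orientable.}
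\end{equation}

Let $F^\circ$ be the surface formed by (a) and (b). Its class and its mixed invariant are sent to those of $F$ by the map of stage (c); for the mixed invariant this follows from \eqref{Eq:k}. Let $y\in C(D_0)$ be the cycle defined by stage (a).

\begin{lemma}\label{Lem:anyk}
If $k$ is any null-homotopy of $B$ on $C^\infty$ which commutes with the dots on all edges of $G$, then $\Phi_{F^\circ}=[k(y)]$.
\end{lemma}

\begin{proof}
Let $a$ be the map of stage (a). By \eqref{Eq:k} we have $k_Ba-k_{Ba}=k_Bk_ad-dk_Bk_a$, so $\Phi_{F^\circ}=[k_B(y)]$. The difference $k-k_B$ anticommutes with $d$ and commutes with the dots. As $B$ is non-orientable, Lemma \ref{Lem:orient} shows that it vanishes on $\HH^\infty$.
\end{proof}

\begin{lemma}\label{Lem:nonor}
Let $B_0\colon D\to D'$ be a non-orientable band cobordism.
\begin{enumerate}[(i)]
\item $\wt B_0$ induces zero on the homology of $M$ and of $M^\infty$.
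\item If $e_0$ lies on a non-orientable component, then $\wt B_0=[d,\kappa]$ on $M^\infty$, where $\kappa$ is $S$-linear and its components change the number of $1$-smoothings by $-1$ and $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing with the chequerboard orientation, an orientation of $B_0$ is a choice of sign for each edge of $G$ which is preserved along the smoothing arcs of $D$ and $D'$, and reversed on passing through a crossing. So if $e$ lies on a non-orientable component, there is a closed path from $e$ along the strands of $D$ and $D'$ which passes through crossings an odd number of times. Following it and using \eqref{Eq:pqr}, we find that
\[
2X_e-H\in J(D)+J(D').
\]
By Proposition \ref{Prop:ss}(iv), $2X_e-H$ annihilates the map on homology. Its square acts on homology as $\delta$, and the target is free. This proves (i).

If $e=e_0$ then $(2X_e-H)^2=\delta$ in $S$ itself, so $\delta=u+u'$ with $u\in J(D)$ and $u'\in J(D')$. Let $h$ and $h'$ be the null-homotopies of $u$ and $u'$ from Proposition \ref{Prop:ss}(iv), and put $\kappa=(\wt B_0h+h'\wt B_0)/\delta$.
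\end{proof}

Grade the complexes of all the diagrams in stage (b) using the shift belonging to $D_1$. Then $y$ has degree $n=n(F)$. By \eqref{Eq:unlink} there is a cycle $\wt y\in\FF^nM(D_0)$ with leading class $[y]$.

\begin{proposition}\label{Prop:lift}
Divide the bands into three consecutive groups, $B=B_3B_2B_1$, with $B_2$ non-orientable; the other two may be empty. Choose $e_0$ on a non-orientable component of $B_2$, and let $\kappa$ be given by Lemma \ref{Lem:nonor} for $B_2$. Then
\[
z=\wt B_3\,\kappa\,\wt B_1(\wt y)
\]
is a cycle in $\FF^{n-1}M^+(D_1)$, with leading class $\pm\Phi_{F^\circ}$.
\end{proposition}

\begin{proof}
We have $dz=\wt B\wt y\in M(D_1)$, so $z$ is a cycle in $M^+$. Write $\wt B_3\kappa\wt B_1=k_{-1}+k_0$ according to degree. The equation $[d,k_{-1}+k_0]=\wt B$ gives
\[
[\partial,k_{-1}]=0,\qquad [d_1,k_{-1}]+[\partial,k_0]=\wt B .
\]
So $k_{-1}$ induces on $E_1$ an $S$-linear null-homotopy of $\pm B$. Now apply Lemma \ref{Lem:anyk}.
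\end{proof}

\section{Applications}\label{Sec:applications}

\subsection{A gap in homological degree}\label{Subsec:gap}

\begin{theorem}\label{Thm:gap}
Let $F$ be a non-orientable cobordism from the empty link to $L$, and suppose that $C(L)$ is homotopy equivalent to a complex which is zero in degrees less than $m$.
\begin{enumerate}[(i)]
\item If $n(F)\leq m+2$ then the class of $F$ in $\HH(L)$ is zero.
\item If $n(F)\leq m+3$ and $F$ has crosscap number at least $2$ then $\Phi_F=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to treat $F^\circ$. Adding a split unlink tensors $C(L)$ with a free module in degree $0$, so $\HH(D_1)$ and $\HH^+(D_1)$ are zero in degrees less than $m$.

(i) The class of $F^\circ$ is, up to sign, the leading class of $\wt B\wt y\in\FF^nM(D_1)$. This cycle is a boundary by Lemma \ref{Lem:nonor}(i). Since $n-3<m$, Corollary \ref{Cor:leading} applies.

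(ii) Use \eqref{Eq:split}, and apply Proposition \ref{Prop:lift} with $B_2=B'$ and $B_3=B''$. Then $\pm\Phi_{F^\circ}$ is the leading class of $z=\wt B''\kappa(\wt y)$.

By Lemma \ref{Lem:nonor}(i) for $B'$, there is a chain $x$ in $M$, without denominators, such that $dx=\wt B'\wt y$. Thus $\kappa(\wt y)-x$ is a cycle in $M^\infty$. By the same lemma for $B''$, its image $z-\wt B''x$ is a boundary in $M^\infty(D_1)$. As $\wt B''x\in M(D_1)$, it follows that $z$ is a boundary in $M^+(D_1)$. It lies in $\FF^{n-1}$ and $n-4<m$, so Corollary \ref{Cor:leading} applies again.
\end{proof}

\subsection{Closed surfaces}\label{Subsec:closed}
A closed surface in $S^4$ may be moved into $\mathbb{R}^3\times[0,1]$, where it is a cobordism from the empty link to itself.

\begin{corollary}\label{Cor:closed}
Let $F$ have crosscap number at least $2$, and suppose that $F$ is closed or is a cobordism from the empty link to an unlink. Then $\Phi_F=0$. In particular, the Lipshitz--Sarkar mixed invariant vanishes on all closed surfaces for which it is defined.
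\end{corollary}

\begin{proof}
The complex of the boundary is homotopy equivalent to one concentrated in degree $0$. As $\Phi_F$ has degree $n(F)-1$, it is zero unless $n(F)=1$. In that case apply Theorem \ref{Thm:gap}(ii) with $m=0$.
\end{proof}

There remains the case of crosscap number one. Here we need the value of the one-circle saddle. Recall that $H_*(M^+(D))=\delta^{-1}\HH_{\sigma(D)}/\HH_{\sigma(D)}$.

\begin{lemma}\label{Lem:mobius}
Let $B_0\colon D\to D'$ be a single band which takes one link component to one link component. Let $e_0$ be the edge $a$ at its vertex, and put $\omega=2X_{e_0}-H$. Then the $S$-linear map
\[
\kappa_*\colon H_*(M(D))\longrightarrow H_*(M^+(D'))
\]
given by Lemma \ref{Lem:nonor} satisfies $\kappa_*(1)=\pm\omega^{-1}$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma(D)$ and $\sigma'=\sigma(D')$, with forms $\ell$ and $\ell'$ at the band, and let $\sigma''$ be the third state. By Lemma \ref{Lem:local} the cone of $\wt B_0$ has homology $\HH_{\sigma''}$. Since $\wt B_0$ vanishes on homology, there is an exact sequence of $S$-modules
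\[
0\longrightarrow\HH_{\sigma'}\longrightarrow\HH_{\sigma''}\longrightarrow\HH_\sigma\longrightarrow0 .
\]
By Proposition \ref{Prop:state} the kernel of the surjection is generated by $\ell$. After adjusting signs, the two maps are therefore $1\mapsto\ell$ and $1\mapsto1$. In $\HH_{\sigma''}$ we have $\ell\ell'=0$, as this product is a difference of two values of $P$. By \eqref{Eq:sum} we also have $\ell+\ell'=\omega$.

After inverting $\delta$, the sequence has the $S$-linear splitting $1\mapsto\ell'/\omega$. It has no other, because $\ell$ annihilates $\HH_\sigma$ and acts on $\HH_{\sigma'}$ as $\omega$. This must therefore be the splitting induced by the map $u\mapsto(u,-\kappa u)$ into the cone.

Represent $1\in\HH_{\sigma''}$ by a cycle $(u,x)$ of the cone without denominators. Then $u$ represents $1\in\HH_\sigma$, and
\[
[(0,x+\kappa u)]=1-\ell'/\omega=\ell/\omega .
\]
So $x+\kappa u$ represents $\omega^{-1}\in\delta^{-1}\HH_{\sigma'}$, and $x$ is zero in $M^+$.
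\end{proof}

\begin{theorem}\label{Thm:evaluation}
Let $F$ be a closed non-orientable surface. If $F$ consists of a projective plane of normal Euler number $-2$ together with $j\geq0$ tori, then $\Phi_F=\pm2^{j+1}/\delta$. Otherwise $\Phi_F=0$.

Further, every M\"obius band of normal Euler number $-2$ bounded by the unknot has mixed invariant $\pm\omega^{-1}\in\delta^{-1}\A/\A$.
\end{theorem}

\begin{proof}
We treat the closed case first. By Corollary \ref{Cor:closed} we may assume that the crosscap number is one, and for degree reasons that $n(F)=1$.

Attach the bands of $B$ one at a time. Exactly one of them takes one component to one component. Indeed, the number of such bands is odd because $\chi(F)$ is odd, and two of them would give disjoint M\"obius bands in $F$. Apply Proposition \ref{Prop:lift} with this band as $B_2$, and with $e_0$ as in Lemma \ref{Lem:mobius}. Under \eqref{Eq:unlink} we obtain
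\begin{equation}\label{Eq:composite}
\Phi_{F^\circ}=\pm(\wt B_3)_*\,\kappa_*\,(\wt B_1)_*[\wt y] .
\end{equation}

On homology, the dots at different points of one component agree up to the involution $X\mapsto H-X$. So the Reidemeister maps identify the homology of an unlink diagram with a tensor power of $\A$, compatibly with the dots up to this involution on each factor. Hence $[y]$ generates $\HH(D_0)$ over $S$. It is defined over $\Z[H,T]$, so $[\wt y]=\pm1$. The involution changes $\epsilon$ only by a sign, so in the same way stage (c) acts by $\pm\epsilon$ on each circle.

The piece of $F$ which contains the band $B_2$ is an annulus with a crosscap. Orient its complement, and use the corresponding variables $Y$. By Proposition \ref{Prop:maps}, every band of $B_1$ and $B_3$ acts as the multiplication or the comultiplication of $\A$, up to sign. By Lemma \ref{Lem:mobius}, $\kappa_*$ is multiplication by $\pm\omega^{-1}$ on the affected circle. This last description does not depend on the orientations of that circle before and after the band, because $(H-X)\omega^{-1}=X\omega^{-1}-1$.

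Thus $\pm\Phi_F$ is the value of the TQFT of $\A$ on the abstract surface obtained by replacing the projective plane with a sphere decorated by $\omega^{-1}$. If the orientable components have genera $g_1,\dots,g_j$, this gives
\[
\Phi_F=\pm\,\epsilon(\omega^{-1})\prod_{i=1}^j\epsilon(\omega^{g_i})\ \in\ \delta^{-1}\R/\R .
\]
Now $\epsilon(\omega^g)$ is $0$ for even $g$ and $2\delta^{(g-1)/2}$ for odd $g$, including $g=-1$. The product lies in $\R$ unless every $g_i$ equals $1$, in which case it is $2^{j+1}/\delta$.

For a M\"obius band bounded by the unknot, the same evaluation of \eqref{Eq:composite} applies with one circle left uncapped. It gives the value of a disc decorated by $\omega^{-1}$.
\end{proof}

\subsection{Examples}
Let $F$ be the standard M\"obius band bounded by the positive trefoil. It consists of the three discs of the all-$1$ smoothing of the usual diagram, joined by three twisted bands. Cutting one of these discs in two gives an unknot diagram with three kinks, whose generator is represented by $1^{\otimes4}$ in the all-$1$ smoothing. The class of $F$ is therefore represented by $\pm1^{\otimes3}$, in degree $3$. This chain is not a boundary, as its quantum degree exceeds that of every chain in degree $2$.

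Here $m=0$ and $n(F)=3$, so Theorem \ref{Thm:gap}(i) is sharp. The connecting map $\HH^+\to\HH$ sends $\Phi_F$ to the class of $F$, so $\Phi_F\neq0$ as well. Hence the condition on the crosscap number in Theorem \ref{Thm:gap}(ii) cannot be dropped.

More generally, if $L$ has a diagram with $n_-$ negative crossings then we may take $m=-n_-$. Every non-orientable surface in the $4$-ball bounded by $L$ with $e(F)\geq2n_--4$ therefore induces the zero map from $\HH(\varnothing)$ to $\HH(L)$, whatever its crosscap number. Setting $H=T=0$, the same holds in ordinary Khovanov homology.

\end{document}
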